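\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\E}{\mathrm{E}}

\title{Sequential Rationality from Opposed Interests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradwohl, Livne and Rosen (FOCS'10) showed that two computationally bounded
players can implement a weakly Pareto optimal lottery over Nash equilibria
with neither a mediator nor empty threats. Their proof examines the possible
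threats in each round of a coin-flipping protocol.

We give a simpler proof, in which no threat in the protocol is examined. If
punishments are drawn from the support of the lottery, then the players'
interests are opposed throughout the game. A short backward induction shows
that in such games every computational Nash equilibrium is threat-free, and
all that remains is the ordinary security of coin flipping.

The same induction yields, in two lines, their general theorem on safe and
Pareto optimal equilibria.
\end{abstract}

\tableofcontents

\section{Introduction}

Cryptography allows the players of a game to do without a trusted mediator.
Dodis, Halevi and Rabin~\cite{DHR} showed that two players can sample a
correlated equilibrium on their own, by a protocol from which no efficient
deviation gains more than a negligible amount. Such a protocol is a
\emph{computational Nash equilibrium} (CNE). It may, however, rest on an empty
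threat: a punishment that the punisher would prefer not to carry out.

\subsection{Computational Threat-Freeness}

Gradwohl, Livne and Rosen~\cite{GLR}, henceforth GLR, excluded such threats
through the notion of \emph{computational threat-free Nash equilibrium}
(CTFNE). Their main theorem implements in CTFNE every samplable, weakly Pareto
optimal convex combination of Nash equilibria.

Threat-freeness is awkward to verify because it is recursive. To dismiss a
deviation one must exhibit a continuation that does not reward it, and that
continuation must itself be threat-free. GLR construct these continuations by
hand, round by round, in an argument that mixes the commitment scheme, the
punishments and Pareto optimality.

\subsection{Opposed Interests}

The following example suggests a way to avoid this work.

\begin{example}[Battle of the sexes]
A game has pure equilibria with payoffs $(2,1)$ and $(1,2)$, and a mixed one
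with payoffs $(2/3,2/3)$. The players flip a coin to choose between the first
two. If an abort is punished by the mixed equilibrium, then the punishment
hurts both players and its credibility needs an argument. If an abort is
punished by the other player's favorite equilibrium, then the payoffs sum to
$3$ whatever happens.
\end{example}

In a constant-sum game, a player who improves on his prescribed reaction can
only hurt the deviator, so there is no bluff worth calling. We show that weak
Pareto optimality always permits a choice of punishments with this effect.

\section{Our Results}

We reprove the main theorem of GLR \cite[Theorem~7.1]{GLR} under their
definitions, using none of their results. All numbering and comparisons refer
to the arXiv version of their paper.

\subsection{Removing the Mediator}

Call a game \emph{competitive} if no strategy profile is strictly better than
another for both players. The proof of the main theorem
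(Theorem~\ref{thm:main}) consists of three independent facts.
\begin{enumerate}
\item In a competitive game every CNE is a CTFNE. This takes one backward
induction, and holds for any number of rounds.
\item With punishments from the support of the lottery, the coin-flipping game
is competitive. This takes one line of convexity.
\item The coin-flipping protocol is a CNE. This takes one use of binding and
one of hiding.
\end{enumerate}
The cryptography is thus analyzed only against an honest opponent. As a
by-product, computational binding suffices. This is the assumption in the
statement of GLR's theorem, while their proof uses perfect binding.

\subsection{Safe Equilibria}

GLR also prove that a weakly Pareto optimal $\eps$-Nash equilibrium is
threat-free if neither player can unilaterally cost the other more than $\eps$
\cite[Theorem~8.3]{GLR}. Their proof is separate from that of the main theorem.
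It runs two iterative procedures that remove threats, one forward and one
backward, on top of an induction showing that threat-free continuations exist.
The single induction of Lemma~\ref{lem:key} replaces all three.
Section~\ref{sec:general} gives the deduction and records two points needed
for the statement to be correct: a reversed inequality in the printed
definition of safety, and a proviso at $\eps=0$. Neither concerns the main
theorem.

\subsection{Related Work}

Our protocol is GLR's parallel version of Blum's coin flip~\cite{Blum}, with
the punishments specified to lie in the support, and its security argument is
standard. Our strategy-filter is the one GLR use for the second player. They
also use backward induction to obtain threat-free continuations
\cite[Proposition~4.6]{GLR}, track the rising payoff of the reacting player in
proving their general theorem, and derive from that theorem that equilibria of
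zero-sum games are threat-free \cite[Corollary~8.4]{GLR}. This corollary is
the closest precedent for our approach. Its classical counterpart is that in a
finite strictly competitive game of perfect information, every Nash
equilibrium has the backward-induction payoffs (see~\cite{OR}). What we add is
the reduction of the mediator problem to a competitive game, and a tie-breaking
rule under which backward induction alone finishes the proof.

Later work uses other solution concepts. Pass and shelat~\cite{PS} introduce
renegotiation-safe protocols. Hub\'a\v{c}ek, Nielsen and Rosen~\cite{HNR} study
which mediators can be replaced by cheap talk without empty threats, and show
that some cannot. Halpern, Pass and Seeman~\cite{HPS} implement convex
combinations of Nash equilibria in computational sequential equilibrium. They
too separate the cryptographic analysis from the strategic one, by a theory of
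computational games that represent a finite game. We know of no proof of the
CTFNE theorem other than GLR's.

\section{Game Theory Definitions}
\label{sec:defs}

We consider finite two-player extensive games of perfect information that are
played in rounds $1,\dots,n$, with player $P(R)$ moving in round $R$. The
opponent of player $i$ is denoted $-i$. A \emph{round $R$ strategy} assigns
distributions over actions to the histories of round $R$, and a
\emph{strategy} of a player lists one round strategy for each of his rounds.
Strategies may be \emph{reduced}, that is, left undefined on histories that the
player's own earlier choices exclude. We write a profile as
$\pi=(\pi_1,\pi_2)$ or as $(\pi(1),\dots,\pi(n))$, and its expected payoffs as
$u(\pi)=(u_1(\pi),u_2(\pi))$.

\begin{definition}[Constrained game, $\eps$-NE]
In a \emph{constrained game} each player $i$ is limited to an arbitrary set
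$T_i$ of strategies. Put $T=T_1\times T_2$. An \emph{$i$-deviation} from
$\sigma\in T$ is any $\rho\in T$ with $\rho_{-i}=\sigma_{-i}$, including
$\sigma$ itself. The profile $\sigma$ is an \emph{$\eps$-Nash equilibrium
($\eps$-NE)} if $u_i(\rho)\le u_i(\sigma)+\eps$ for each $i$ and each
$i$-deviation $\rho$.
\end{definition}

A \emph{prefix} of length $R\in\{0,\dots,n\}$ is a sequence
$\pi[R]=(\pi(1),\dots,\pi(R))$ with $\pi\in T$. Its \emph{children} are the
prefixes of length $R+1$ that extend it. Note that a prefix consists of round
strategies, not of actions.

\section{Threat-Free Nash Equilibrium}

\subsection{The Solution Concept}

The following restates \cite[Definitions~4.4 and~4.5]{GLR} in terms of
prefixes. The recursion starts at the last round.

\begin{definition}[$\eps$-threat, $\eps$-TFNE]
\label{def:threat}
Fix $\eps\ge0$. For a prefix $p$ of length $R$, let $\TF(p)$ be the set of
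$\pi\in T$ with $\pi[R]=p$ that have no $\eps$-threat at any round after $R$.
A profile $\sigma\in T$ has an \emph{$\eps$-threat at round $R$} if some child
$q$ of $\sigma[R-1]$ satisfies
\[
u_{P(R)}(\pi)>u_{P(R)}(\pi')+\eps
\qquad\text{for all }\pi\in\TF(q)\text{ and }\pi'\in\TF(\sigma[R]).
\]
An \emph{$\eps$-threat-free Nash equilibrium ($\eps$-TFNE)} is an $\eps$-NE
with no $\eps$-threat at any round.
\end{definition}

Taking $\pi'$ to be the profile under test gives the following rule.
\begin{itemize}
\item[$(\star)$] Let $\pi\in\TF(\pi[R])$. If for each child $q$ of $\pi[R-1]$
some member of $\TF(q)$ pays player $P(R)$ at most $u_{P(R)}(\pi)+\eps$, then
$\pi\in\TF(\pi[R-1])$.
\end{itemize}

\subsection{Backward Induction}

The next lemma says that an equilibrium is threat-free if a better reaction to
a deviation never rewards the deviator. The proof is a backward induction in
which the reacting player keeps his prescribed move unless he gains more than
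$\eps$ by changing it.

\begin{lemma}
\label{lem:key}
Let $\eps>0$ and let $\sigma$ be an $\eps$-NE of a constrained game. Suppose
that for each player $i$, each $i$-deviation $\rho$ from $\sigma$ and each
$\pi\in T$,
\begin{equation}
\label{eq:cond}
u_{-i}(\pi)>u_{-i}(\rho)+\eps
\quad\Longrightarrow\quad
u_i(\pi)\le u_i(\sigma)+\eps .
\end{equation}
Then $\sigma$ is an $\eps$-TFNE.
\end{lemma}

\begin{proof}
Fix $i$. Let $W$ consist of the $i$-deviations, together with all $\pi\in T$
such that $u_{-i}(\pi)>u_{-i}(\rho)+\eps$ for some $i$-deviation $\rho$. By
the hypotheses, $u_i\le u_i(\sigma)+\eps$ throughout $W$. Call a prefix
\emph{loyal} if it agrees with $\sigma$ in the rounds of player $-i$. A loyal
prefix $\pi[R]$ with $R<n$ has a loyal child, namely
$(\pi_i,\sigma_{-i})[R+1]$.

We choose $b(p)\in\TF(p)$ for every prefix $p$, longest first, so that
$b(p)\in W$ whenever $p$ is loyal. If $p$ has length $n$, take $b(p)=p$.
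Otherwise let $B=\{b(q):q\text{ is a child of }p\}$. Start at $b(q_0)$ for some
child $q_0$, chosen loyal if $p$ is. As long as some member of $B$ improves the
payoff of the player who moves after $p$ by more than $\eps$, switch to it.
Payoffs are bounded, so this stops, and we let $b(p)$ be the final profile. By
$(\star)$, $b(p)\in\TF(p)$. Now suppose $p$ is loyal. If the mover is $i$, then
all children are loyal and $B\subseteq W$. If the mover is $-i$, then we start
in $W$, and each switch raises $u_{-i}$ by more than $\eps$ and so stays in
$W$. Either way $b(p)\in W$.

Finally, suppose $\sigma\in\TF(\sigma[R])$, as is trivially true for $R=n$, and
apply the above with $i=P(R)$. Every child $q$ of $\sigma[R-1]$ is loyal, so
$u_i(b(q))\le u_i(\sigma)+\eps$, and $(\star)$ gives
$\sigma\in\TF(\sigma[R-1])$. By induction $\sigma\in\TF(\sigma[0])$, which
means that $\sigma$ has no $\eps$-threat.
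\end{proof}

The construction of $b$ also shows that for $\eps>0$ the sets $\TF(p)$ are
nonempty in every constrained game.

\section{The Computational Setting}

\subsection{Machines and Strategy-Filters}

We recall the model of \cite[Section~5]{GLR}. A \emph{computational game} is a
sequence $\{\Gamma^{(k)}\}$ of games as in Section~\ref{sec:defs} whose actions
are strings. It is played by probabilistic polynomial-time (PPT) interactive
machines with input $1^k$. The \emph{strategic representation} of such a
machine in $\Gamma^{(k)}$ is a reduced strategy that produces the same
distribution of outcomes as the machine against every opponent.

\begin{definition}[CNE]
Given PPT machines $(M_1,M_2)$, let $g_i(M,k)$ be the expected gain of player
$i$ in $\Gamma^{(k)}$ from using $M$ in place of $M_i$ against $M_{-i}$. The
pair is a \emph{CNE} if for each $i$, each PPT $M$ and each constant $c>0$, we
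have $g_i(M,k)<k^{-c}$ for all large $k$.
\end{definition}

\begin{definition}[Strategy-filter, CTFNE]
A \emph{strategy-filter} for player $i$ admits or rejects each machine at each
pair $(k,\eps)\in\mathbb{N}\times[0,1]$. It is \emph{PPT-covering} if for each
$c>0$, each PPT machine is admitted at $(k,1/p(k))$ for all large $k$ whenever
$p$ is a positive polynomial of degree at most $c$. Let $T^{(k)}_{i,\eps}$ be
the set of strategic representations of the PPT machines admitted at
$(k,\eps)$.

A pair $(M_1,M_2)$ of PPT machines is a \emph{CTFNE} if there are PPT-covering
filters for the two players with the following property: whenever $M_1$ and
$M_2$ are both admitted at $(k,\eps)$, their representations form an
$\eps$-TFNE of $\Gamma^{(k)}$ constrained to
$T^{(k)}_{1,\eps}\times T^{(k)}_{2,\eps}$.
\end{definition}

\subsection{Competitive Games}

\begin{definition}[Competitive game]
A game is \emph{competitive} if it has no two profiles $\pi,\rho$ with
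$u_1(\pi)>u_1(\rho)$ and $u_2(\pi)>u_2(\rho)$.
\end{definition}

\begin{corollary}
\label{cor:competitive}
If every $\Gamma^{(k)}$ is competitive, then every CNE $(M_1,M_2)$ of
$\{\Gamma^{(k)}\}$ is a CTFNE.
\end{corollary}

\begin{proof}
Let the filter of player $i$ admit $M$ at $(k,\eps)$ exactly when $M$ is PPT
and $g_i(M,k)<\eps$. It is PPT-covering because $(M_1,M_2)$ is a CNE. Suppose
$M_1$ and $M_2$ are admitted at $(k,\eps)$. Then $\eps>g_i(M_i,k)=0$, and their
representations form an $\eps$-NE $\sigma$ of the constrained game by the
choice of filters. If $\rho$ is an $i$-deviation and
$u_{-i}(\pi)>u_{-i}(\rho)+\eps$, then competitiveness gives
$u_i(\pi)\le u_i(\rho)\le u_i(\sigma)+\eps$. So Lemma~\ref{lem:key} applies.
\end{proof}

\section{Correlated Equilibria Without a Mediator}

\subsection{Extended Games}

Let $G$ be a two-player normal-form game. In an \emph{extended game} the
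players exchange messages and then play $G$. Following
\cite[Section~7.2]{GLR}, the prescribed profile must assign a Nash equilibrium
of $G$ to each final transcript. The \emph{pruned} game ends at that transcript
and pays the expected payoffs of the assigned equilibrium. By definition, the
profile is a CTFNE of the extended game if its message-sending part is a CTFNE
of the pruned game.

Let $\mu$ be a convex combination of a set $N$ of Nash equilibria of $G$,
viewed as distributions over action pairs. It is \emph{weakly Pareto optimal}
if no convex combination of $N$ pays both players strictly more. A distribution
is \emph{samplable} if it is the output of a probabilistic machine that halts
on every random tape. By K\"onig's lemma, such a machine reads a bounded number
of coins.

\subsection{The Protocol}

\begin{theorem}[{\cite[Theorem~7.1]{GLR}}]
\label{thm:main}
Suppose that non-interactive computationally binding commitments exist
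(Appendix~\ref{app:com}). Let $\mu$ be a correlated equilibrium of a two-player
game $G$ that is given by a samplable distribution on samplable Nash
equilibria and is weakly Pareto optimal. Then some extended game of $G$ has a
CTFNE whose expected payoffs are those of $\mu$.
\end{theorem}

\begin{proof}
Let $\ell$ bound the number of coins read by the sampler, and let $\nu_s$ be
the equilibrium it selects on coins $s\in\zo^\ell$. The constant $\ell$ does
not depend on $k$, and the payoff vector of $\mu$ is
$v=2^{-\ell}\sum_s u(\nu_s)$. Let $\widehat\nu^{\,i}$ be an equilibrium that is
worst for player $i$ \emph{among the $\nu_s$}. Write $\com(r)$ for a tuple of
independent commitments to the bits of $r$, with security parameter $k$. The
machines $M_1,M_2$ act as follows.
\begin{itemize}
\item \textsf{Round 1:} $M_1$ draws a uniform $r\in\zo^\ell$ and sends
$\com(r)$.
\item \textsf{Round 2:} $M_2$ sends a uniform $r'\in\zo^\ell$.
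\item \textsf{Round 3:} $M_1$ opens the commitments, and the players play
$\nu_{r\oplus r'}$.
\end{itemize}
The legal messages in the three rounds are, respectively, $\ell$-tuples of
strings, $\ell$-bit strings and valid openings, within a suitable polynomial
length bound. Anything else is an abort. An abort by player $i$ ends the
exchange, and the players play $\widehat\nu^{\,i}$. The machines are PPT because
each $\nu_s$ is samplable, and their payoffs are $v$. By
Corollary~\ref{cor:competitive}, it suffices to show that the pruned games are
competitive and that $(M_1,M_2)$ is a CNE of them.

\paragraph{The pruned games are competitive.}
Every profile pays $\sum_s x_s\,u(\nu_s)$ for some probability vector $x$. If
such a vector $x$ paid both players more than another one $y$, then the
probability vector
\[
z_s=2^{-\ell}\,(1+x_s-y_s)
\]
would pay both players more than $v$. This contradicts weak Pareto optimality.

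\paragraph{Player 1 gains at most a negligible amount.}
Let $M$ be a PPT machine for player 1. Fix its coins, and hence its first
message, and run it on all $2^\ell$ replies $r'$. This takes polynomial time.
So by binding, for all but a negligible fraction of the coins there is a string
$r$ such that every valid opening in these runs reveals $r$. For such coins the
reply $r'$ leads to $\nu_{r\oplus r'}$ or to $\widehat\nu^{\,1}$, and so pays
player 1 at most $u_1(\nu_{r\oplus r'})$. The average of this bound over $r'$
is $v_1$. The remaining coins contribute a negligible amount, since the payoffs
are bounded independently of $k$.

\paragraph{Player 2 gains at most a negligible amount.}
Let $M$ be a PPT machine for player 2, and let $M(c)$ be its reply to $c$, with
an abort replaced by $0^\ell$. By the choice of $\widehat\nu^{\,2}$, its payoff
is at most $\E[u_2(\nu_{r\oplus M(\com(r))})]$. For each of the constantly many
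pairs $a,a'\in\zo^\ell$, hiding, applied to one coordinate at a time, shows
that $\Pr[M(\com(a))=a']$ and $\Pr[M(\com(0^\ell))=a']$ differ negligibly. So
the bound is negligibly close to $\E[u_2(\nu_{r\oplus M(\com(0^\ell))})]$. This
equals $v_2$, because $r$ is now uniform and independent of the reply.
\end{proof}

\begin{remark}
If the commitment is perfectly binding, then no machine of player 1 has a
positive gain. His filter then admits every PPT machine at every $\eps>0$, as
in GLR's analysis.
\end{remark}

\section{The General Theorem}
\label{sec:general}

We close by deriving GLR's second theorem from Lemma~\ref{lem:key}. This
section is not needed for Theorem~\ref{thm:main}.

\begin{definition}[Weakly Pareto optimal, $\eps$-safe]
A profile $\sigma\in T$ is \emph{weakly Pareto optimal} if no profile in $T$
pays both players strictly more. It is \emph{$\eps$-safe} if
$u_{-i}(\rho)\ge u_{-i}(\sigma)-\eps$ for each $i$ and each $i$-deviation
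$\rho$.
\end{definition}

GLR regard Definition~\ref{def:threat} as meaningful only when the sets
$\TF(p)$ are nonempty. We have seen that this is automatic for $\eps>0$. For
$\eps=0$ it has to be assumed (Remark~\ref{rem:zero}).

\begin{theorem}[{\cite[Theorem~8.3]{GLR}}]
\label{thm:general}
For $\eps>0$, every weakly Pareto optimal, $\eps$-safe $\eps$-NE $\sigma$ of a
constrained game is an $\eps$-TFNE. The same holds for $\eps=0$ if all sets
$\TF(p)$ are nonempty.
\end{theorem}

\begin{proof}
If $\rho$ is an $i$-deviation and $u_{-i}(\pi)>u_{-i}(\rho)+\eps$, then
$u_{-i}(\pi)>u_{-i}(\sigma)$ by safety, so $u_i(\pi)\le u_i(\sigma)$ by weak
Pareto optimality. Thus \eqref{eq:cond} holds, and Lemma~\ref{lem:key} settles
the case $\eps>0$.

For $\eps=0$ the switching in the proof of the lemma need not stop. But the
last paragraph of that proof only requires that $\TF(p)$ meet $W$ for each
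loyal $p$, which we check by backward induction. It is clear at length $n$. For
a shorter loyal $p$, take a member of $\TF(p)$ and let $c$ be the child of $p$
that it extends. Whether $\pi$ has a threat at round $R$ depends only on
$\pi[R]$, so $\TF(c)\subseteq\TF(p)$. If $c$ is loyal we are done. Otherwise
the mover is $-i$. Let $q$ be the loyal child and take $x\in\TF(q)\cap W$.
Either $x\in\TF(p)$ and we are done, or some child $q'$ of $p$ witnesses a
threat to $x$. Since $q'$ witnesses no threat to the profiles extending $c$,
there are $y\in\TF(c)$ and $z\in\TF(q')$ with
$u_{-i}(y)\ge u_{-i}(z)>u_{-i}(x)$. Hence $y\in\TF(p)\cap W$.
\end{proof}

\begin{remark}
Our definition of safety is the one GLR describe in words and use in their
proof. The formula in \cite[Definition~8.2]{GLR} interchanges $\rho$ and
$\sigma$, which must be a misprint. Indeed, let player 1 either stop, with
payoffs $(0,2)$, or let player 2 choose between $(-1,-1)$ and $(1,1)$. Stopping
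under the threat of $(-1,-1)$ is a weakly Pareto optimal Nash equilibrium that
satisfies the printed formula. Yet it has an $\eps$-threat at round 1 for every
$\eps<1/2$.
\end{remark}

\begin{remark}
\label{rem:zero}
Nonemptiness is asserted for all $\eps\ge0$ in \cite[Proposition~4.6]{GLR}, but
it can fail at $\eps=0$. Let player 1 either stop, with payoffs $(0,0)$, or let
player 2 choose between $(-1,1)$ and $(-2,2)$, and constrain player 2 to fully
mixed strategies. Stopping is a safe, weakly Pareto optimal Nash equilibrium.
If player 1 continues, then player 2 has no best reply, so this prefix has no
threat-free continuation and witnesses a threat vacuously. The proviso in
Theorem~\ref{thm:general} therefore cannot be dropped.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Blum}
M.~Blum.
Coin flipping by telephone: a protocol for solving impossible problems.
\emph{SIGACT News} 15(1), 1983.

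\bibitem{DHR}
Y.~Dodis, S.~Halevi and T.~Rabin.
A cryptographic solution to a game theoretic problem.
In \emph{CRYPTO}, 2000.

\bibitem{GLR}
R.~Gradwohl, N.~Livne and A.~Rosen.
Sequential rationality in cryptographic protocols.
arXiv:1008.3123, 2010. Also in \emph{FOCS}, 2010, and
\emph{ACM Transactions on Economics and Computation}, 2013.

\bibitem{HPS}
J.~Y.~Halpern, R.~Pass and L.~Seeman.
Computational extensive-form games.
arXiv:1506.03030, 2015.

\bibitem{HNR}
P.~Hub\'a\v{c}ek, J.~B.~Nielsen and A.~Rosen.
Limits on the power of cryptographic cheap talk.
In \emph{CRYPTO}, 2013. Cryptology ePrint Archive 2013/499.

\bibitem{OR}
M.~J.~Osborne and A.~Rubinstein.
\emph{A Course in Game Theory}. MIT Press, 1994.

\bibitem{PS}
R.~Pass and a.~shelat.
Renegotiation-safe protocols.
In \emph{Innovations in Computer Science}, 2011.

\end{thebibliography}

\appendix

\section{Commitment Schemes}
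\label{app:com}

\begin{definition}[Non-interactive computationally binding commitment]
The scheme consists of a PPT sender, which maps $1^k$ and a bit $b$ to a
commitment $\com(b)$ and an opening, and a deterministic polynomial-time
verifier, which maps $1^k$, a commitment and an opening to a bit or to $\bot$.
An opening is \emph{valid} if the verifier outputs a bit, which it is then said
to \emph{reveal}. An honest opening of $\com(b)$ always reveals $b$. In
addition:
\begin{itemize}
\item \textbf{Hiding:} the ensembles $\com(0)$ and $\com(1)$, indexed by $k$,
are computationally indistinguishable.
\item \textbf{Binding:} every PPT machine, on input $1^k$, has only negligible
probability of producing a commitment together with openings that reveal both
$0$ and $1$.
\end{itemize}
The scheme is \emph{perfectly binding} if no commitment has two such openings.
\end{definition}

\end{document}
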